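\documentclass{article}
\usepackage[scale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lem}[theor]{Lemma}
\newtheorem{prop}[theor]{Proposition}
\theoremstyle{definition}
\newtheorem{rems}[theor]{Remarks}
\newcommand{\e}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Pc}{\mathcal P}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Fc}{\mathcal F}
\newcommand{\Lc}{\mathcal L}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Ld}{\operatorname{L}}
\newcommand{\cvf}{\overset*\rightharpoonup}
\numberwithin{equation}{section}

\title{Mean-field limits for Riesz gradient flows with free boundaries}
\author{Claude}
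\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

We prove the mean-field limit for gradient flows of particles with super-Coulombic Riesz interactions, in every dimension and with the sharp modulated energy error, when the limiting potential is regular only on the support of the solution. Earlier results require a Lipschitz or log-Lipschitz force in the whole space, which rules out nondegenerate moving fronts. We impose no regularity on the support itself. The main tool is a Harnack inequality for the fractional obstacle problem that is independent of the geometry of the free boundary. For classes of compactly supported data whose force is only H\"older continuous, we deduce unconditional mean-field limits that are uniform in time.

\bigskip
\section{Introduction}
Let $d\ge2$ and $d-2<s<d$, and set
\[g(x):=\frac1s|x|^{-s},\qquad b:=s+2-d\in(0,2),\qquad H_N(x_1,\ldots,x_N):=\sum_{i\ne j}g(x_i-x_j).\]
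Starting from $N$ distinct points of $\R^d$, the gradient flow
\begin{equation}\label{eq:ode}
\partial_tx_i^t=-\frac1N\sum_{j:j\ne i}\nabla g(x_i^t-x_j^t),\qquad i=1,\ldots,N,
\end{equation}
has a global smooth solution. Its empirical measure $\mu_N^t:=\frac1N\sum_i\delta_{x_i^t}$ is expected to approach a solution of the fractional porous medium equation of Caffarelli and V\'azquez~\cite{CV1},
\begin{equation}\label{eq:pde}
\partial_t\mu^t=\Div(\mu^t\nabla h^t),\qquad h^t:=g\ast\mu^t.
\end{equation}
The distance between the two is usually measured by the modulated energy
\[\Ec_N(t):=\frac12\iint_{x\ne y}g(x-y)\,d(\mu_N^t-\mu^t)(x)\,d(\mu_N^t-\mu^t)(y).\]

Duerinckx~\cite{D} proved this convergence, together with that of the energies, for $d\le2$ and $s<1$, provided that $\mu\in\Ld^\infty([0,T];C^\sigma)$ with $\sigma>b$. Serfaty~\cite{Se} reached all $d-2\le s<d$ for solutions with $\nabla^2h$ bounded, and all $0\le s<d$ are covered in~\cite{NRS}. The sharp additive error $N^{s/d-1}$ for $\Ec_N$ is due to Rosenzweig and Serfaty~\cite{RS1}; see also~\cite{HRS1} and the survey~\cite{R}. Almost Lipschitz forces are considered in~\cite{HRS2}. The weakest assumption that we know of in the literature for $s>d-2$ is that of Jiang, Qiao, Wu and Zhang~\cite{JQWZ}, namely $\mu\in\Ld^\infty([0,T];B^b_{\infty,\infty})$, under which the force is log-Lipschitz. Outside our range much less regularity is needed: see~\cite{H,CCH} for $s<d-2$, \cite{JQWZ} for $s=d-2$, and~\cite{BO} for $d=1$, where the energy is displacement convex. The method of~\cite{NS} applies to very general forces, but for $s>d-2$ only on time intervals that shrink with $N$.

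For $d\ge2$ and $s>d-2$, these assumptions exclude the basic way in which solutions of~\eqref{eq:pde} spread. The equation has finite speed of propagation, and its long-time behavior is described by dilations of the Barenblatt profile~\cite{CV2,BIK},
\[m(y):=c_m(1-|y|^2)_+^{b/2},\qquad\int m=1.\]
A front of this type is only $C^{b/2}$, which is half the regularity required above, and the force just ahead of it is only $C^{(d-s)/2}$. Behind the front, however, the force is smooth. We show that regularity on the support is enough.

Write $K^t:=\operatorname{supp}\mu^t$ and $D^t:=\operatorname{dist}(\cdot,K^t)$. We say that a weakly-* continuous distributional solution $\mu\in\Ld^\infty([0,T];\Pc\cap\Ld^\infty(\R^d))$ is {\it regular on its support} if $\nabla h$ is bounded and continuous on $[0,T]\times\R^d$, and if there is a Borel family of functions $V^t$ on $\R^d$ such that, with $\zeta^t:=h^t+V^t$,
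\begin{equation}\label{eq:A}
\sup_{t\in[0,T]}\|\nabla^2V^t\|_{\Ld^\infty}<\infty,\qquad \zeta^t=0\quad\text{and}\quad\nabla\zeta^t=0\quad\text{on }K^t.
\end{equation}
In other words, the restriction of $h^t$ to $K^t$ is $C^{1,1}$ in the sense of Whitney.

\begin{theor}\label{th:main}
Let $d\ge2$ and $d-2<s<d$. Let $\mu$ be a solution of~\eqref{eq:pde} on $[0,T]$ that is regular on its support, and assume that $\zeta^0\ge0$. Set
\[\Oc_N(t):=\int1\wedge\big(|\zeta^t|+(D^t)^2\big)\,d\mu_N^t.\]
There is a constant $C_\mu$ such that, for all $N$, all distinct initial positions and all $t\in[0,T]$,
\begin{equation}\label{eq:main}
\|\mu_N^t-\mu^t\|_{H^{-d}}^2+|\Ec_N(t)|+\Oc_N(t)\le C_\mu\big(|\Ec_N(0)|+\Oc_N(0)+N^{s/d-1}\big).
\end{equation}
In particular, if the convergences
\[\mu_N^t\cvf\mu^t,\qquad\frac1{N^2}H_N(x_1^t,\ldots,x_N^t)\to\iint g(x-y)\,d\mu^t(x)\,d\mu^t(y)\]
hold at $t=0$, then they hold for all $t\in[0,T]$. Moreover, $\mu$ is the only solution with datum $\mu^0$ that is regular on its support. If $s<d-1$, it is the only one in $\Ld^\infty([0,T];\Pc\cap\Ld^\infty(\R^d))$.
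\end{theor}

The second result has assumptions on the data only. Let $B$ be the closed unit ball of $\R^d$. Denote by $\|\cdot\|_\sigma$ the supremum norm on
\[\Omega_\sigma:=\{y\in\mathbb C^d:|y|^2+|y\cdot y-1|<\cosh2\sigma\},\qquad y\cdot y:=\textstyle\sum_jy_j^2.\]
These complex neighborhoods decrease to $B$ as $\sigma\downarrow0$.

\begin{theor}\label{th:data}
Let $d\ge2$ and $d-2<s<d$. Let $\mu^0$ be the image of $m$ under a real-analytic embedding $X^0:B\to\R^d$.
\begin{enumerate}
\item[(i)] If $s<d-1$, then~\eqref{eq:pde} has a solution satisfying the assumptions of Theorem~\ref{th:main} for some $T>0$.
\item[(ii)] Assume either that $X^0$ is affine, or that $s<d-1$ and $X^0$ extends holomorphically to some $\Omega_\sigma$ with $\|X^0-\Id\|_\sigma\le\e_0(d,s,\sigma)$. Then there is a global solution satisfying these assumptions for every $T$. If the particles start in $K^0$, we have
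\begin{equation}\label{eq:unif}
|\Ec_N(t)|\le C_\mu(1+t)^{-\frac s{s+2}}\big(|\Ec_N(0)|+N^{s/d-1}\big)\qquad\text{for all }t\ge0.
\end{equation}
\end{enumerate}
For all these solutions and at every time, $\nabla h^t$ is not H\"older continuous of any order greater than $(d-s)/2$.
\end{theor}

\begin{rems}\label{rem}\leavevmode
\begin{enumerate}
\item[(a)] If $\nabla^2h$ is bounded, one may take $V^t=-h^t$. For $d-2<s<d$, Theorem~\ref{th:main} thus contains the convergence statements of~\cite[Theorem~1.1]{D} and~\cite{Se} for the flow~\eqref{eq:ode}. The solutions of Theorem~\ref{th:data} satisfy none of the assumptions of the super-Coulombic results quoted above, since $(d-s)/2<1$. In the plane, the condition $s<d-1$ is exactly the range $s<1$ of~\cite{D}.
\item[(b)] The condition $\zeta^0\ge0$ concerns the datum only. It is the Euler--Lagrange condition expressing that $\mu^0$ is the equilibrium measure of a $C^{1,1}$ potential. The support may be unbounded, or have infinitely many components or singular boundary points, and no nondegeneracy is required.
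\item[(c)] If the particles start in $K^0$, then $\Oc_N(0)=0$, and~\eqref{eq:main} has the same form as the sharp estimate of~\cite{RS1} for Lipschitz forces. For independent initial positions with law $\mu^0$, we have $\mathbb E\,\Ec_N(0)\le0$. Lemma~\ref{lem:me} below then gives $\mathbb E|\Ec_N(0)|=O(N^{s/d-1})$.
\item[(d)] The time factor in~\eqref{eq:unif} is the decay rate of the energy itself, so the estimate is uniform in self-similar variables. Uniform-in-time estimates were obtained in~\cite{CRS} for smooth solutions on the torus.
\item[(e)] We do not prove the mean-field limit for all bounded data and all times. Assumption~\eqref{eq:A} is expected to fail when two components of the support collide or when a hole closes, and our results say nothing past such a time.
\end{enumerate}
\end{rems}

\medskip
\noindent{\bf Notation.}
We write $\Pc$ for the probability measures on $\R^d$, $B(x,r)$ for open balls, $B_r:=B(0,r)$, and $\wedge,\vee$ for minimum and maximum. Constants $C,c>0$, and those implicit in $\lesssim$ and $\simeq$, depend only on $d,s$ unless stated otherwise. Constants $C_\mu$ also depend on the limiting solution, but not on $N$ or on the particles. The upper right Dini derivative is denoted by $\partial_t^+$.

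\section{Proof of Theorem~\ref{th:main}}

\subsection{Strategy of the proof}
The modulated energy method bounds $\partial_t\Ec_N$ by a commutator estimate, which requires a Lipschitz vector field. By~\eqref{eq:A}, the Lipschitz field $\nabla V^t$ transports $\mu^t$, so we use it in place of $-\nabla h^t$. The error is the work done by the force $-\nabla\zeta^t$ on the particles lying outside $K^t$. In~\cite{D,JQWZ}, errors caused by modifying the field are absorbed by the dissipation. Here this would leave $\int|\nabla\zeta^t|^2d\mu_N^t$, which is too large for a Gronwall argument.

We cancel this work by adding to $\Ec_N$ a term comparable to $\int(\zeta^t+(D^t)^2)\,d\mu_N^t$. The term $\int\zeta\,d\mu_N$ is familiar from the splitting formula of the static theory~\cite{PS}. Rosenzweig and Serfaty~\cite{RS2} used it for Newtonian dynamics around a fixed equilibrium measure, relying on free boundary regularity. In our problem the support moves and may be irregular, and $V^t$ has no regularity in time. We therefore build the correction from the Taylor remainders
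\[\Rc(x,y):=h(x)-h(y)-\nabla h(y)\cdot(x-y),\qquad y\in K.\]
Under a Lipschitz flow, their rate of change is controlled by
\begin{equation}\label{eq:Theta}
\Theta(x,y):=|x-y|\int\frac{|x-y|\wedge|z-y|}{|z-y|^{s+2}}\,d\mu(z).
\end{equation}
The core of the proof is the bound $\Theta\lesssim\zeta+\Lambda D^2$, where $\Lambda$ bounds $\nabla^2V$ (Sections~\ref{sec:harnack} and~\ref{sec:mass}). We use it twice: to propagate a lower bound on $\zeta^t$ (Section~\ref{sec:sign}), and to close the Gronwall argument (Section~\ref{sec:gronwall}).

\subsection{Properties of the modulated energy}

\begin{lem}\label{lem:me}
There is $C_0=C_0(d,s)$ with the following property. Let $\mu\in\Pc$ with $\mu\le M$, where $M\ge1$. Let $\mu_N$ be the empirical measure of $N$ distinct points, and set $\Ec_N^+:=\Ec_N+C_0MN^{s/d-1}$. Then, for every Lipschitz vector field $v$,
\begin{gather}
\|\mu_N-\mu\|_{H^{-d}}^2+|\Ec_N|\lesssim\Ec_N^+,\label{eq:coer}\\
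\Big|\iint_{x\ne y}(v(x)-v(y))\cdot\nabla g(x-y)\,d(\mu_N-\mu)^{\otimes2}\Big|\lesssim\|\nabla v\|_{\Ld^\infty}\Ec_N^+.\label{eq:comm}
\end{gather}
\end{lem}

\begin{proof}
Inequality~\eqref{eq:comm} is the sharp first-order commutator estimate of~\cite{RS1,HRS1}. We recall a proof of the standard bound~\eqref{eq:coer}. Write $g(x)=c\int_0^\infty r^{-s-1}e^{-|x|^2/r^2}dr$, and let $g_\e$ be the contribution of $r>\e:=N^{-1/d}$. Since $g\ge g_\e$,
\[2\Ec_N\ge\iint g_\e(x-y)\,d(\mu_N-\mu)^{\otimes2}-\frac{g_\e(0)}N-2M\|g-g_\e\|_{\Ld^1}.\]
The last two terms are $O(MN^{s/d-1})$. Moreover $\hat g_\e\ge0$, and $\hat g_\e(k)\gtrsim|k|^{s-d}$ for $|k|\le1/\e$. The frequencies $|k|>1/\e$ contribute $O(1/N)$ to the squared $H^{-d}$ norm.
\end{proof}

\subsection{A Harnack inequality for the obstacle problem}\label{sec:harnack}
Time plays no role in this section and the next. Let $\mu\in\Pc\cap\Ld^\infty$ be such that $h=g\ast\mu$ has a bounded continuous gradient. We call $(\mu,V)$ a {\it $\Lambda$-equilibrium} if
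\[\|\nabla^2V\|_{\Ld^\infty}\le\Lambda,\qquad\zeta:=h+V\ge0\ \text{ on }\R^d,\qquad\zeta=0\ \text{ on }K:=\operatorname{supp}\mu.\]
Then also $\nabla\zeta=0$ on $K$. For $x\notin K$, set $D(x):=\operatorname{dist}(x,K)$ and
\[P(x):=\int|x-z|^{-s-2}d\mu(z),\qquad\text{so that}\qquad\Delta h=bP,\quad|\nabla^2h|\lesssim P.\]

\begin{prop}[Harnack inequality]\label{prop:harnack}
For every $\Lambda$-equilibrium and every $x\notin K$,
\[P(x)\lesssim\Lambda+\frac{\zeta(x)}{D(x)^2}.\]
\end{prop}

\begin{proof}
Assume $x=0$, and write $P=P(0)$ and $D=D(0)$. Set $\tilde h(z):=h(z)-h(0)-\nabla h(0)\cdot z$. Let $dp(z):=|z|^{-s-2}d\mu(z)$, a measure of mass $P$, and define
\[I:=\int\frac{\tilde h}{|z|^2}\,dp,\qquad W:=\int\frac{2\tilde h-z\cdot\nabla\tilde h}{|z|^2}\,dp,\qquad S:=\iint\frac{|z|\wedge|z'|}{|z|\vee|z'|}\,dp(z)\,dp(z').\]
The first two steps do not use $V$.

\medskip
\noindent{\it Step~1: Proof that $I\ge\frac b{4d}P^2-CS$.}
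We have $\tilde h(z)=\int G(z,z')\,d\mu(z')$, where
\[G(z,z'):=g(z-z')-g(z')+\nabla g(z')\cdot z.\]
For $|z|\ge|z'|$, the positivity of $g$ gives $G\ge-C|z||z'|^{-s-1}$. For $|z|<|z'|$, we have
\[G\ge\tfrac12z\cdot\nabla^2g(z')z-C|z|^3|z'|^{-s-3}.\]
This follows from Taylor's formula if $|z|\le|z'|/2$, and from the positivity of $g$ otherwise. Write $\hat z=z/|z|$. Since $p$ does not charge spheres, integration and symmetrization yield
\[I\ge\frac14\iint\big((s+2)(\hat z\cdot\hat z')^2-1\big)\,dp\,dp-CS.\]
The matrix $\int\hat z\otimes\hat z\,dp$ has trace $P$, so $\iint(\hat z\cdot\hat z')^2dp\,dp\ge P^2/d$. The claim follows.

\medskip
\noindent{\it Step~2: Proof that $S\lesssim W$.}
We use the identity underlying Weiss-type monotonicity formulas (cf.~\cite{GP}), centered here at a point outside the support. Both $S$ and $W$ pass to the limit under mollification of $\mu$, and then under smooth truncation at infinity. Indeed, the densities converge in $\Ld^1$, while the potentials and their gradients stay bounded and converge locally uniformly. We may thus assume $0\le\mu\in C_c^\infty(\R^d\setminus\{0\})$.

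Extend $g$ radially to points $(z,\xi)\in\R^d\times\R$, and extend $h$ and $\tilde h$ accordingly. By~\cite{CS},
\[-\Div(|\xi|^{b-1}\nabla\tilde h)=c_0\,\mu\,\delta_{\{\xi=0\}},\qquad c_0>0.\]
Set $U(\tau,\theta):=e^{-2\tau}\tilde h(e^\tau\theta)$ on $\R\times\Sp^d$. Let $d\varsigma:=|\theta_{d+1}|^{b-1}d\theta$, and let $\Delta_\varsigma$ be the associated weighted Laplacian on $\Sp^d$. Viewing $p$ as a measure on the cylinder, we find in the weak sense
\begin{equation}\label{eq:cyl}
\big(U_{\tau\tau}+(s+4)U_\tau+(2s+4)U+\Delta_\varsigma U\big)\,d\tau\,d\varsigma=-c_0\,dp.
\end{equation}

The function $(z,\xi)\cdot\nabla h$ is the extended potential of the smooth density $(d-s)\mu+z\cdot\nabla\mu$. Hence $U_\tau$ is continuous and locally in the weighted space $H^1$, and we may test~\eqref{eq:cyl} with it. This produces the boundary terms
\[\frac12\int_{\Sp^d}\big(U_\tau^2+(2s+4)U^2-|\nabla_\theta U|^2\big)\,d\varsigma.\]
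They tend to $0$ as $\tau\to+\infty$, since $\nabla\tilde h$ is bounded at infinity. As $\tau\to-\infty$, $U$ converges in $C^1$ to the quadratic Taylor polynomial $q$ of $\tilde h$ at the origin. This polynomial solves the homogeneous equation, so $-\Delta_\varsigma q=(2s+4)q$, and the boundary terms tend to $0$ again. As $W=-\int U_\tau\,dp$, we obtain
\begin{equation}\label{eq:weiss}
c_0W=(s+4)\iint U_\tau^2\,d\tau\,d\varsigma.
\end{equation}

The polynomial $q_0:=b|z|^2-d\,\xi^2$ also satisfies $-\Delta_\varsigma q_0=(2s+4)q_0$, and it equals $b$ on the equator. Let $\bar p(\tau)\,d\tau$ be the image of $p$ under $z\mapsto\log|z|$, and set $a(\tau):=\int U_\tau q_0\,d\varsigma$. Testing~\eqref{eq:cyl} with $q_0$ gives
\[a'+(s+4)a=-c_0b\,\bar p.\]
By~\eqref{eq:weiss} and Plancherel's identity,
\[W\gtrsim\int a^2\,d\tau\simeq\int\frac{|\widehat{\bar p}(k)|^2}{1+k^2}\,dk\simeq\iint e^{-|\tau-\tau'|}\bar p(\tau)\bar p(\tau')\,d\tau\,d\tau'=S.\]

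\medskip
\noindent{\it Step~3: Conclusion.}
For $z\in K$ we have $|z|\ge D$. Since $\zeta$ and $\nabla\zeta$ vanish at $z$, we also have
\[\tilde h(z)=-\zeta(0)-\nabla\zeta(0)\cdot z+O(\Lambda|z|^2),\qquad\nabla\tilde h(z)=-\nabla\zeta(0)+O(\Lambda|z|).\]
Steps~1 and~2 therefore give
\[P^2\lesssim|I|+|W|\lesssim P\Big(\Lambda+\frac{\zeta(0)}{D^2}+\frac{|\nabla\zeta(0)|}D\Big).\]
In $B_{D/2}$ we have $\zeta\ge0$ and $|\nabla^2\zeta|\lesssim\Lambda+P$. Taylor's formula at distance $\e D$ in the direction $-\nabla\zeta(0)$ yields, for $0<\e<\frac12$,
\[\frac{|\nabla\zeta(0)|}D\le\frac{\zeta(0)}{\e D^2}+C\e(\Lambda+P).\]
Choosing $\e$ small enough completes the proof.
\end{proof}

\subsection{Mass near the free boundary}\label{sec:mass}

\begin{prop}\label{prop:theta}
There is $\eta=\eta(d,s)\in(0,\frac12)$ such that the following holds for every $\Lambda$-equilibrium. Let $x\notin K$ and $y\in K$, and write $x=y+\ell n$ with $\ell>0$ and $|n|=1$. If
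\begin{equation}\label{eq:cone}
B\big(y+rn,(1-\eta)r\big)\cap K=\varnothing\qquad\text{for all }0<r\le\ell,
\end{equation}
then $\ell\le2D(x)$ and $\Theta(x,y)\lesssim\zeta(x)+\Lambda D(x)^2$.
\end{prop}

Note that~\eqref{eq:cone} holds whenever $y$ is a nearest point to $x$ in $K$.

\begin{proof}
{\it Step~1: The density is a subsolution.}
We use the classical semiconvexity argument for the obstacle problem (cf.~\cite{Si}). For $e\in\R^d$, the assumptions on $\zeta$ give
\[h\le\tfrac12\big(h(\cdot+e)+h(\cdot-e)\big)+\tfrac\Lambda2|e|^2\qquad\text{on }K.\]
Since $0<d-s<2$, the domination principle applies~\cite[Chapter~I]{L}: if the potential of a measure of finite energy is bounded on the support of that measure by another potential plus a nonnegative constant, then the bound holds everywhere. Thus $\nabla^2h\ge-\Lambda\Id$, and in the sense of distributions
\begin{equation}\label{eq:sub}
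(-\Delta)^{b/2}\mu=-c\,\Delta h\le C\Lambda.
\end{equation}

\medskip
\noindent{\it Step~2: Barrier.}
We claim that, if $B(x_0,r)\cap K=\varnothing$, then
\begin{equation}\label{eq:barrier}
\mu(z)\lesssim(\Lambda+P(x_0))\,r^{b/2}(|z-x_0|-r)_+^{b/2}\qquad\text{for a.e. }z\in B(x_0,5r).
\end{equation}
The proof uses only~\eqref{eq:sub} and $\mu\ge0$. Replacing $\mu$ by $r^{-b}\mu(x_0+r\,\cdot)$ and mollifying, we may assume that $x_0=0$, $r=1$ and $\mu$ is smooth. Set $M:=\Lambda+P(0)$. The Poisson--Green formula for $(-\Delta)^{b/2}$ in $B(z,\rho)$, averaged over $\rho\in(1,2)$, gives
\[\mu(z)\lesssim\Lambda+\int\frac{d\mu(z')}{(1+|z-z'|)^{d+b}}\lesssim M,\qquad z\in B_7.\]
If $\chi\in C_c^\infty(B_7;[0,1])$ equals $1$ on $B_6$, then $\chi\mu\lesssim M$, and $(-\Delta)^{b/2}(\chi\mu)\le CM$ in $B_5$.

As in~\cite{ROS}, consider $\psi(z):=|z|^{-d}(|z|^2-1)_+^{b/2}$. This is the Kelvin transform of $(1-|z|^2)_+^{b/2}$, so $(-\Delta)^{b/2}\psi=c|z|^{-d-b}$ for $|z|>1$. The comparison principle in $\{1<|z|<5\}$ gives $\chi\mu\lesssim M\psi$, which proves~\eqref{eq:barrier}.

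\medskip
\noindent{\it Step~3: Iteration.}
Set $P_r:=\Lambda+\int(|z-y|\vee r)^{-s-2}d\mu(z)$. For $r\le\ell$, condition~\eqref{eq:cone} implies $P(y+rn)\lesssim P_r$. Hence~\eqref{eq:barrier} gives
\[\mu(z)\lesssim P_r\,r^{b/2}(|z-y|+\eta r)^{b/2}\qquad\text{in }B(y,r),\]
with a constant independent of $\eta$. Integrating, and recalling that $s+2=d+b$, we find $P_{\eta r}\le(1+C\eta^{-b/2})P_r$. Since $b<2$, we may fix $\eta$ so small that this factor is at most $1/(2\eta)$. Then
\[\Theta(x,y)\le\ell\int_0^\ell P_r\,dr\le\ell^2\sum_{j\ge0}\eta^jP_{\eta^{j+1}\ell}\lesssim\ell^2P_\ell\lesssim\ell^2(\Lambda+P(x)).\]
Condition~\eqref{eq:cone} with $r=\ell$ gives $\ell\le2D(x)$, and we conclude by Proposition~\ref{prop:harnack}.
\end{proof}

We now relate $\Theta$ to the Taylor remainder. Let $x\ne y$ and $\Theta(x,y)<\infty$. Then $\int|y-z|^{-s-1}d\mu(z)<\infty$. Mollification and dominated convergence give $\nabla h(y)=\int\nabla g(y-z)\,d\mu(z)$, so that
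\begin{equation}\label{eq:R}
\Rc(x,y)=\int\Bc(y-z,x-y)\,d\mu(z),\qquad\Bc(a,e):=g(a+e)-g(a)-\nabla g(a)\cdot e.
\end{equation}
Whenever $|a+e|\ge|e|/4$, we have
\begin{equation}\label{eq:B}
|a||\nabla_a\Bc|+|e||\nabla_e\Bc|\lesssim|e|\,\frac{|e|\wedge|a|}{|a|^{s+2}}.
\end{equation}
This follows from Taylor's formula if $|a|\ge2|e|$, and by estimating each term separately otherwise. The right-hand side is the integrand in~\eqref{eq:Theta}.

\subsection{Propagation of the obstacle inequality}\label{sec:sign}
Let $\mu$ be as in Theorem~\ref{th:main}, and let $\Lambda>0$ bound $\nabla^2V^t$. Then $\mu$ solves the continuity equation for the field $\nabla V^t$, which is Lipschitz with uniformly linear growth. By~\cite[Section~8.1]{AGS}, $\mu^t$ and $K^t$ are the images of $\mu^0$ and $K^0$ under its bi-Lipschitz flow. Trajectories in the support solve $\dot y=-\nabla h^t(y)$, and are therefore $C^1$.

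Squaring the regularized distance of~\cite[Chapter~VI]{St}, we obtain functions $\varrho^t$ with
\[(D^t)^2\le\varrho^t\lesssim(D^t)^2,\qquad\|\nabla^2\varrho^t\|_{\Ld^\infty}\lesssim1.\]

\begin{lem}\label{lem:sign}
There is $M\ge\Lambda$ such that $\zeta^t\ge-M(D^t)^2$ for all $t\in[0,T]$. In particular, $(\mu^t,V^t+M\varrho^t)$ is a $CM$-equilibrium.
\end{lem}

\begin{proof}
Suppose that the bound holds at time $t$ with some $M\ge\Lambda$, and set $\hat\zeta:=\zeta^t+M\varrho^t\ge0$. Let $x\notin K^t$, let $y\in K^t$ be a nearest point, and set $\ell:=|x-y|$. Proposition~\ref{prop:theta} gives $\Theta^t(x,y)\lesssim\hat\zeta(x)+M\ell^2$.

Let $x',y'$ be the images of $x,y$ under the flow at a time $t'\in[t,t+\e/\Lambda]$, with $\e\le\frac12$. During this time, distances change at relative rate at most $\Lambda$, hence by a factor at most $2$. By~\eqref{eq:R} and~\eqref{eq:B},
\[|\Rc^{t'}(x',y')-\Rc^t(x,y)|\lesssim\e\,\Theta^t(x,y).\]
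At any time,~\eqref{eq:A} gives $|\Rc(x,y)-\zeta(x)|\le\frac\Lambda2|x-y|^2$ for $y$ in the support. Hence
\[\zeta^{t'}(x')\ge(1-C\e)\hat\zeta(x)-CM\ell^2\ge-C'MD^{t'}(x')^2\]
if $\e=\e(d,s)$ is small enough. The length of the time step does not depend on $M$. Starting from $\zeta^0\ge0$, finitely many steps therefore cover $[0,T]$.
\end{proof}

\subsection{Gronwall argument on the corrected modulated energy}\label{sec:gronwall}
In view of Theorem~\ref{th:data}, we include a confinement parameter $\omega\ge0$ and consider
\begin{equation}\label{eq:omega}
\partial_tx_i=-\frac1N\sum_{j:j\ne i}\nabla g(x_i-x_j)-\omega x_i,\qquad\partial_t\mu=\Div\big(\mu(\nabla h+\omega x)\big).
\end{equation}
Let $\mu$ be a solution that is regular on its support. As above, it is transported by a bi-Lipschitz flow, with $C^1$ trajectories in the support. Let $0<\kappa\le1$, and let $\lambda$ be a positive nonincreasing $C^1$ function of time. We assume that, for each $t$, there is a potential $V^t$ such that $\zeta^t=h^t+V^t$ satisfies
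\begin{equation}\label{eq:H}
\zeta^t=0\ \text{ on }K^t,\qquad\zeta^t\ge\kappa\omega(D^t)^2,\qquad\|\nabla^2V^t-\omega\Id\|_{\Ld^\infty}\le\lambda(t).
\end{equation}
With $A:=3/\eta$, define
\[f^t(x,y):=\Rc^t(x,y)+\Big(\frac\omega2+A\lambda(t)\Big)|x-y|^2,\qquad Z^t(x):=\min_{y\in K^t}f^t(x,y).\]
These definitions do not involve $V^t$.

\begin{lem}\label{lem:one}
The function $Z$ is continuous in $(t,x)$, and $Z^t\simeq\zeta^t+\lambda(D^t)^2$. Let $v^t$ be any $\lambda(t)$-Lipschitz field equal to $-\nabla h^t-\omega x$ on $K^t$. Then, along every $C^1$ curve $x(t)$ and at every time,
\begin{equation}\label{eq:one}
\partial_t^+\big(Z^t(x)\big)-\big(\dot x-v^t(x)\big)\cdot\big(\dot x+\omega x+\nabla h^t(x)\big)\le C\kappa^{-1}\lambda\,Z^t(x).
\end{equation}
If $\omega=0$ and $|v^t|\le\|\nabla h\|_{\Ld^\infty}$, the same holds with $Z$ replaced by $1\wedge Z$ and $C\kappa^{-1}\lambda$ replaced by $C\lambda+\|\nabla h\|_{\Ld^\infty}^2$.
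\end{lem}

\begin{proof}
{\it Step~1: Minimizers.}
Set $U:=V-\frac\omega2|\cdot|^2$ and $R(x,y):=U(x)-U(y)-\nabla U(y)\cdot(x-y)$. For $y\in K$,
\[f(x,y)=\zeta(x)+A\lambda|x-y|^2-R(x,y),\]
while $|R|\le\frac\lambda2|x-y|^2$ and $|\nabla_yR|\le\lambda|x-y|$ on $\R^d\times\R^d$. This shows that $Z\simeq\zeta+\lambda D^2$, and that the minimum is attained at points with $|x-y|\le2D(x)$. Since $f$ and the flow are continuous, so is $Z$.

Let $x\notin K$, let $y$ be a minimizer, and write $x=y+\ell n$. Suppose that $y'\in K\cap B(y+rn,(1-\eta)r)$ for some $r\le\ell$. Then $|x-y'|\le\ell-\eta r$ and $|y-y'|\le2r$, so
\[f(x,y')-f(x,y)\le-A\lambda\ell\eta r+2\lambda\ell r<0,\]
a contradiction. Thus~\eqref{eq:cone} holds. Proposition~\ref{prop:theta} with $\Lambda=\omega+\lambda$ and assumption~\eqref{eq:H} give
\begin{equation}\label{eq:key}
\Theta(x,y)+(\omega+\lambda)\ell^2\lesssim\zeta(x)+(\omega+\lambda)D(x)^2\lesssim\kappa^{-1}Z(x).
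\end{equation}

\medskip
\noindent{\it Step~2: Time derivative.}
Fix a time and a minimizer $y$, and let $y$ move with the flow. Then $\partial_t^+Z^t(x)\le\partial_t^+f^t(x,y)$ at that time. If $x\in K^t$, then $y=x$, and the latter derivative vanishes by continuity of $\nabla h$. The left-hand side of~\eqref{eq:one} is then at most $-|\dot x-v(x)|^2\le0$.

If $x\notin K^t$, we write~\eqref{eq:R} in Lagrangian coordinates and differentiate under the integral, which~\eqref{eq:B} and~\eqref{eq:key} allow. Since $|v(y)-v(z)|\le\lambda|y-z|$ and $\dot\lambda\le0$, we get
\[\partial_tf^t(x,y)\le\nabla_xf\cdot(\dot x-v(y))+C\lambda\Theta(x,y),\]
where
\[\nabla_xf=\nabla h(x)-\nabla h(y)+(\omega+2A\lambda)(x-y)=\nabla h(x)+\omega x+v(x)+O(\lambda\ell).\]
By~\eqref{eq:B} we also have $\ell|\nabla_xf|\lesssim\Theta+(\omega+\lambda)\ell^2$, which bounds the cost of replacing $\dot x-v(y)$ by $\dot x-v(x)$. The left-hand side of~\eqref{eq:one} is therefore at most
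\[-|\dot x-v(x)|^2+C\lambda\ell|\dot x-v(x)|+C\lambda\big(\Theta+(\omega+\lambda)\ell^2\big).\]
Young's inequality and~\eqref{eq:key} prove~\eqref{eq:one}.

For the last assertion we may take $\kappa=1$, and only times with $Z\ge1$ remain to be considered. At such times $\partial_t^+(1\wedge Z)\le0$, and $-(\dot x-v)\cdot(\dot x+\nabla h)\le\frac14|v+\nabla h|^2\le\|\nabla h\|_{\Ld^\infty}^2$.
\end{proof}

\begin{prop}\label{prop:gronwall}
Assume~\eqref{eq:H}, and define $\Ec_N^+$ with $M:=1\vee\sup_t\|\mu^t\|_{\Ld^\infty}$. Then
\[\Ec_N^+(t)+\int Z^td\mu_N^t\le\exp\Big(C\kappa^{-1}\int_0^t\lambda\Big)\Big(\Ec_N^+(0)+\int Z^0d\mu_N^0\Big).\]
If $\omega=0$, the same holds for $1\wedge Z$, with an additional factor $\exp(t\|\nabla h\|_{\Ld^\infty}^2)$.
\end{prop}

\begin{proof}
Take $v^t:=\nabla V^t-\omega x$. For the second assertion, compose this field with the projection onto the ball of radius $\|\nabla h\|_{\Ld^\infty}$. At every time we have
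\[\partial_t\big(h^t(x_i)\big)=\nabla h(x_i)\cdot(\dot x_i-v(x_i))+\int(v(x_i)-v(z))\cdot\nabla g(x_i-z)\,d\mu(z).\]
This is clear if $x_i\notin K^t$. Otherwise, differentiate $h$ along the trajectory of the flow through $x_i$ by dominated convergence, and use the continuity of $\nabla h$ to pass to $x_i$. It follows that
\begin{align}\label{eq:dE}
\partial_t\Ec_N={}&-\frac1N\sum_i\big(\dot x_i-v(x_i)\big)\cdot\big(\dot x_i+\omega x_i+\nabla h(x_i)\big)\\
&+\frac12\iint_{x\ne y}(v(x)-v(y))\cdot\nabla g(x-y)\,d(\mu_N-\mu)^{\otimes2}.\nonumber
\end{align}
We apply Lemma~\ref{lem:one} to each particle and~\eqref{eq:comm} to the last term. The result follows from Gronwall's lemma for Dini derivatives of continuous functions.
\end{proof}

\subsection{Conclusion}
By Lemma~\ref{lem:sign}, the potentials $V^t+M\varrho^t$ satisfy~\eqref{eq:H} with $\omega=0$ and $\lambda=CM$. The corresponding function $Z^t$ is comparable to $|\zeta^t|+(D^t)^2$, with constants depending on $M$. Proposition~\ref{prop:gronwall} and~\eqref{eq:coer} now give~\eqref{eq:main}.

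Next, we have
\[N^{-2}H_N=2\Ec_N+2\int h\,d\mu_N-\int h\,d\mu,\]
where $h$ is bounded and continuous. The integrand of $\Oc_N(0)$ is also bounded and continuous, and it vanishes on $K^0$. Convergence of the measures and energies at $t=0$ thus makes the right-hand side of~\eqref{eq:main} tend to $0$. Both convergences at time $t$ follow.

If a second solution with datum $\mu^0$ is regular on its support, we may use the same $V^0$ for it. By Remark~\ref{rem}(c), both solutions are limits of the same particle system, so they coincide.

Finally, let $s<d-1$, and let $\nu\in\Ld^\infty([0,T];\Pc\cap\Ld^\infty)$ be any solution with datum $\mu^0$. Since $\nabla g$ is locally integrable, $\nabla g\ast\nu$ is bounded and continuous. By the superposition principle~\cite[Theorem~8.2.1]{AGS}, $\nu^t$ is the law at time $t$ of a random $C^1$ integral curve of $-\nabla g\ast\nu$. Take for $v^t$ the truncation of the Borel field $\nabla V^t$ of~\eqref{eq:A}. By mollification, identity~\eqref{eq:dE} holds in integrated form for $\Ec:=\frac12\iint g\,d(\nu-\mu)^{\otimes2}$, with the average over particles replaced by the expectation over curves. Inequality~\eqref{eq:comm} holds with $(\nu,\Ec)$ in place of $(\mu_N,\Ec_N^+)$, as is seen by sampling $N$ independent points from $\nu$, taking expectations and letting $N\uparrow\infty$. Lemma~\ref{lem:one} and Gronwall's lemma then give $\Ec(t)+\int1\wedge Z^t\,d\nu^t=0$. Hence $\nu=\mu$.\qed

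\section{Proof of Theorem~\ref{th:data}}

\subsection{Lagrangian formulation}
We look for solutions of the continuum equation in~\eqref{eq:omega} as images of $m$ under embeddings $X^t:B\to\R^d$. With $k(z):=z\,(z\cdot z)^{-(s+2)/2}=-\nabla g(z)$, it suffices to solve
\begin{equation}\label{eq:lag}
\partial_tX=\Nc(X)-\omega X,\qquad\Nc(X)(y):=\int_Bk\big(X(y)-X(y')\big)\,m(y')\,dy'.
\end{equation}
For $b\ge1$ we only use linear maps $X$, and the integral is a principal value.

For $\theta\in\Sp^{d-1}$, let $r_\pm$ be the roots of $(y+r\theta)\cdot(y+r\theta)=1$, and set
\[Q_X:=\frac{X(y+r\theta)-X(y)}r,\qquad w(r):=\Big(1-\frac{r_+}r\Big)^{b/2}\Big(1-\frac{r_-}r\Big)^{b/2}.\]
With principal branches, $w$ is holomorphic outside the segments $[0,r_\pm]$. For real $y$ with $|y|<1$, we have $r_-<0<r_+$, and $w(r\pm i0)=|w|e^{\pm i\pi b\operatorname{sgn}(r)/2}$ on $(r_-,r_+)$. For $b<1$, polar coordinates around $y$ therefore give
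\begin{equation}\label{eq:contour}
\Nc(X)(y)=-\frac{c_m}2\int_{\Sp^{d-1}}\int_{r_-}^{r_+}\operatorname{sgn}(r)|w|\,k(Q_X)\,dr\,d\theta=\frac{c_m}{4i\sin(\pi b/2)}\int_{\Sp^{d-1}}\oint w\,k(Q_X)\,dr\,d\theta,
\end{equation}
where $X$ is analytic and the contour surrounds both segments counterclockwise.

If $X$ is linear, $Q_X=X\theta$ does not depend on $r$, and $\oint w\,dr=2\pi ib\,y\cdot\theta$. The resulting value of $\int\operatorname{sgn}(r)|w|\,dr$ extends, as a principal value, to all $0<b<2$ by analyticity in $b$. Thus, for invertible linear $X$,
\begin{equation}\label{eq:linear}
\Nc(X)(y)=d\,\omega\fint_{\Sp^{d-1}}k(X\theta)\,(y\cdot\theta)\,d\theta,\qquad\omega:=\frac{c_m\pi b\,|\Sp^{d-1}|}{2d\sin(\pi b/2)}.
\end{equation}
We fix this value of $\omega$, for which $X=\Id$ is stationary. That such ellipsoidal densities generate a linear force is known; see e.g.~\cite{F}.

\begin{lem}[Ellipsoids]\label{lem:ell}
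If $X^0$ is diagonal with positive entries, then~\eqref{eq:lag} has a global diagonal solution, which converges exponentially to $\Id$.
\end{lem}

\begin{proof}
By~\eqref{eq:linear}, the entries $a_1\le\ldots\le a_d$ solve
\[\dot a_j=\omega a_j\Big(d\fint\theta_j^2|X\theta|^{-s-2}d\theta-1\Big),\]
and their order is preserved. Symmetrizing under the exchange of $\theta_1$ and $\theta_d$, we find
\[\partial_t\log(a_d/a_1)\le-c\,a_d^{-s-4}(a_d^2-a_1^2).\]
In particular, $a_d/a_1$ is bounded. We also have
\[a_d^{-s-2}-1\le\dot a_j/(\omega a_j)\le a_1^{-s-2}-1,\]
so the entries stay in a compact subset of $(0,\infty)$. The first inequality now shows that $a_d/a_1\to1$ exponentially, and the second that $a_j\to1$ exponentially.
\end{proof}

\subsection{Local existence for analytic data}
In this section and the next, $b<1$. All maps are holomorphic and real on real points. Let $X_*$ be an analytic embedding of $B$. Constants may now depend on $X_*$ and on a small number $\sigma_0>0$, and all radii lie in $[\sigma_0/2,\sigma_0]$.

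Let $y\in\Omega_\sigma$ and $\theta\in\Sp^{d-1}$. The slice $\{r\in\mathbb C:y+r\theta\in\Omega_\sigma\}$ is the interior of an ellipse with foci $r_\pm$. To see this, write $y+r\theta=y_\perp+z\theta$ and $\rho^2:=1-y_\perp\cdot y_\perp$. The function defining $\Omega_\sigma$ becomes
\[|y_\perp|^2+|z|^2+|z^2-\rho^2|=|y_\perp|^2-|\rho|^2+\tfrac12\big(|z-\rho|+|z+\rho|\big)^2.\]
In particular, the slice is convex and contains the segments $[0,r_\pm]$.

For $\sigma_0$ small, compactness gives $\operatorname{Re}(Q_X\cdot Q_X)\ge c$ on all these slices whenever $X=X_*+Y$ with $\|\nabla Y\|_\sigma\le c_1$, where $c_1$ is a small constant. Such maps $X$ are embeddings of $\Omega_\sigma\cap\R^d$. Since the contour can be kept locally fixed as $y$ varies,~\eqref{eq:contour} extends $\Nc(X)$ holomorphically to $\Omega_\sigma$.

Set $\Fc(Y):=\Nc(X)-\omega X$. We collapse the contour onto the segments, where $|w|\lesssim|r|^{-b}$. This shows that $\Fc(Y)$ is bounded. On the slices of $\Omega_{\sigma-\delta}$, Cauchy's estimate gives $|Q_Y|\lesssim\|Y\|_\sigma/(|r|\vee\delta)$. Hence, for $Y,Y'$ as above,
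\begin{equation}\label{eq:lip}
\|\Fc(Y)-\Fc(Y')\|_{\sigma-\delta}\lesssim\delta^{-b}\|Y-Y'\|_\sigma.
\end{equation}
As $b<1$, a Cauchy--Kovalevskaya iteration converges with an arbitrarily small loss of radius.

\begin{lem}\label{lem:picard}
Let $Y_0$ be a continuous curve on $[0,T]$ such that, for all $t$,
\[\|\nabla Y_0^t\|_\sigma\le\frac{c_1}2,\qquad\Big\|Y_0^t-Y_0^0-\int_0^t\Fc(Y_0)\Big\|_\sigma\le\beta.\]
Set $\Gamma:=\exp\big(C((1+T)/\delta)^C\big)$. If $\beta\Gamma\le c_1/2$, then $\partial_tY=\Fc(Y)$ has a solution on $[0,T]$ with $Y^0=Y_0^0$ and
\[\|Y-Y_0\|_{\sigma-\delta}+\|\nabla(Y-Y_0)\|_{\sigma-\delta}\le\beta\Gamma.\]
\end{lem}

\begin{proof}
Fix $1<p<1/b$, and choose $\delta_j=c\,\delta j^{-p}$ with $2\sum_{j\ge1}\delta_j\le\delta/2$. Set $\sigma_j:=\sigma-2\sum_{i\le j}\delta_i$ and $Y_{j+1}^t:=Y_0^0+\int_0^t\Fc(Y_j)$. At step $j$ we spend $\delta_j$ on Cauchy's estimate for the gradient and $\delta_j$ on~\eqref{eq:lip}. By induction,
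\[\|Y_{j+1}^t-Y_j^t\|_{\sigma_j}\le\beta\,(Ct\delta^{-b})^j(j!)^{pb-1}.\]
Multiplied by $C/\delta_{j+1}$, these bounds sum to at most $\beta\Gamma$. The gradients thus remain below $c_1$, and the iterates converge.
\end{proof}

Taking $X_*=X^0$, $Y_0=0$ and $\beta=CT$, we obtain a solution of~\eqref{eq:lag} for small $T$.

\subsection{Global existence near the Barenblatt profile}
Now take $X_*=\Id$, so that $\Fc(0)=0$. Write $\Fc=\Lc+\Qc$, where $\Lc$ is the linearization at $0$. By~\eqref{eq:contour}, whenever $\|Y\|_\sigma+\|Y'\|_\sigma\le c\,\delta$,
\begin{equation}\label{eq:quad}
\|\Qc(Y)-\Qc(Y')\|_{\sigma-\delta}\lesssim\delta^{-2}(\|Y\|_\sigma+\|Y'\|_\sigma)\|Y-Y'\|_\sigma.
\end{equation}

\begin{lem}[Linearized flow]\label{lem:lin}
There are a solution operator $e^{t\Lc}$ and a projection $\Pi$ with $\Div(m\,\Pi Y)=0$ such that, for all $t\ge0$,
\[\|e^{t\Lc}Y\|_{\sigma-\delta}+\|\Pi Y\|_{\sigma-\delta}\lesssim\delta^{-C}\|Y\|_\sigma,\qquad\|e^{t\Lc}Y-\Pi Y\|_{\sigma-\delta}\lesssim\|Y\|_\sigma\sum_{n\ge1}n^Ce^{-n\delta-ctn^{-C}}.\]
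\end{lem}

\begin{proof}
We use the Nikolskii inequality $\|Y\|_{\Ld^\infty(B)}\lesssim(1+n)^C\|Y\|_{\Ld^2(m)}$ for polynomials of degree $n$.

\medskip
\noindent{\it Step~1: Polynomials.}
At infinity, $w=\sum_jw_j(y)r^{-j}$ with polynomials $w_j$ of degree at most $j$. Linearizing~\eqref{eq:contour} and computing the residue, we see that $\Lc$ preserves the polynomial fields of degree at most $n$ (compare~\cite{DKK}). Linearizing~\eqref{eq:lag}, integrating by parts and using $k\ast m=\omega y$ in $B$, we also find
\[\Lc Y=\nabla g\ast\Div(mY),\qquad\langle\Lc Y,Y'\rangle_{\Ld^2(m)}=-c\,\langle\Div(mY),\Div(mY')\rangle_{\dot H^{-(d-s)/2}}.\]
On polynomials of degree at most $n$, the operator $\Lc$ is thus symmetric and nonpositive. Its kernel is $\{\Div(mY)=0\}$, and its range consists of gradients. Let $Y=\nabla\phi$ lie in this range, with $\phi(0)=0$. Extending $\phi|_B$ to a compactly supported Lipschitz function, we get
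\[\|Y\|_{\Ld^2(m)}^2=-\int\phi\Div(mY)\lesssim\|Y\|_{\Ld^\infty(B)}\,|\langle\Lc Y,Y\rangle_{\Ld^2(m)}|^{1/2}.\]
The nonzero eigenvalues are therefore at most $-c(1+n)^{-C}$.

\medskip
\noindent{\it Step~2: Expansion.}
The sets $\Omega_\sigma$ are adapted to polynomial approximation on $B$ (cf.~\cite{Lu}). View functions on $B$ as functions on $\Sp^d$ that are even in the last variable. Then $\Omega_\sigma$ is the projection of the union of the complexified great circles
\[p\cos\varphi+q\sin\varphi,\qquad p,q\in\Sp^d,\quad p\perp q,\quad|\operatorname{Im}\varphi|<\sigma.\]
The growth bound for trigonometric polynomials gives $\|Y\|_\sigma\lesssim e^{n\sigma}\|Y\|_{\Ld^\infty(B)}$ when $Y$ has degree $n$.

For general $Y$, the average of $Y(p\cos\varphi+q\sin\varphi)$ over $q$ is a cosine series in $\varphi$, with $l$-th coefficient at most $2e^{-l\sigma}\|Y\|_\sigma$. The terms with $l<j$ are orthogonal to the zonal harmonic of degree $j$. So the spherical harmonic component of $Y$ of degree $j$ is $O((1+j)^Ce^{-j\sigma}\|Y\|_\sigma)$. This component is a polynomial of degree at most $j$ in $y$.

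Let $Y=\sum_nY_{(n)}$ be the expansion in orthogonal polynomials of degree $n$ for the weight $m$. By the preceding bound,
\[\|Y_{(n)}\|_{\Ld^2(m)}\lesssim(1+n)^Ce^{-n\sigma}\|Y\|_\sigma.\]
Since $\Lc$ is symmetric, it preserves each of these spaces of orthogonal polynomials. We define $e^{t\Lc}$, and the orthogonal projection $\Pi$ onto the kernel, on each of them. Summing over $n$ gives the result.
\end{proof}

\begin{prop}\label{prop:global}
If $\|X^0-\Id\|_{\sigma_0}\le\e$ with $\e$ small enough, then the continuum equation in~\eqref{eq:omega} has a global solution with datum $\mu^0$. It is the image of $m$ under maps $X^t$ that are piecewise solutions of~\eqref{eq:lag} and satisfy
\[\|X^t-\Id\|_{\sigma_0/2}\le\e^{1/4}(1+t)^{-2}.\]
\end{prop}

\begin{proof}
We use a Newton-type iteration, in which the kernel of $\Lc$ is removed by relabeling. Suppose that $Y^0:=X^0-\Id$ satisfies $\|Y^0\|_\sigma\le\e$. Set
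\[\delta:=|\log\e|^{-1},\qquad T:=|\log\e|^{k_1},\qquad J:=\lceil|\log\e|^{k_2}\rceil.\]
We choose $k_1$ so that the sum in Lemma~\ref{lem:lin} is at most $\e$ at time $T$. We then choose $k_2$ so that $\e^{J/2}\Gamma\le\e^2$, with $\Gamma$ as in Lemma~\ref{lem:picard}. Both exponents are independent of $\e$, for $\e$ small.

On $[0,T]$, define
\[Y_0:=0,\qquad Y_{j+1}^t:=e^{t\Lc}Y^0+\int_0^te^{(t-t')\Lc}\Qc(Y_j^{t'})\,dt',\qquad0\le j<J,\]
losing $\delta/J$ in radius at each step. By~\eqref{eq:quad} and Lemma~\ref{lem:lin}, each step multiplies the size of the increment by at most $\e$ times a fixed power of $|\log\e|$. Hence $\|Y_j-Y_{j-1}\|_{\sigma-j\delta/J}\le\e^{9j/10}$.

Since $\partial_tY_J-\Fc(Y_J)=\Qc(Y_{J-1})-\Qc(Y_J)$, Lemma~\ref{lem:picard} applies to the curve $Y_J$ on $\Omega_{\sigma-2\delta}$ with $\beta=\e^{J/2}$. We obtain an exact solution $Y$ on $[0,T]$ with
\[\|Y^t\|_{\sigma-3\delta}\lesssim\e^{9/10},\qquad\|Y^T-\Pi Y^0\|_{\sigma-3\delta}\lesssim\e^{9/5}.\]

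The relation $\Div(m\,\Pi Y^0)=0$ implies that $\Pi Y^0$ is tangent to $\partial B$, and that the time-one flow $\Psi$ of $-\Pi Y^0$ preserves $m$. So $X^T$ and $X^T\circ\Psi$ define the same measure. By Cauchy's estimate,
\[\|X^T\circ\Psi-\Id\|_{\sigma-5\delta}\le\e^{3/2}.\]
We repeat the construction with $\e_l:=\e^{(3/2)^l}$. The total loss of radius is $O(1/|\log\e|)$. On the $l$-th time interval we have $\|X^t-\Id\|_{\sigma_0/2}\le\e_l^{1/2}$ and $t\lesssim|\log\e_l|^{k_1}$. This gives the stated bound.
\end{proof}

\subsection{Checking the assumptions and conclusion}
Consider one of the solutions constructed above. Up to Euclidean motions, Lemma~\ref{lem:ell} covers all affine data. On bounded time intervals, the densities are uniformly $C^{b/2}$ with uniformly bounded supports. Since $b/2>b-1$, $\nabla h$ is bounded and continuous in $(t,x)$.

\medskip
\noindent{\it Step~1: Regularity on the support.}
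On $K^t$, the function $-h^t-\frac\omega2|x|^2$ has gradient $(\Nc(X^t)-\omega X^t)\circ(X^t)^{-1}$. It therefore extends analytically to a neighborhood of $K^t$, of locally uniform size. Using a cutoff, we extend it to a function $U^t$ that equals its value at $X^t(0)$ outside this neighborhood. Then $V^t:=U^t+\frac\omega2|x|^2$ satisfies~\eqref{eq:A}. When $X^t$ is close to $\Id$, we also have
\begin{equation}\label{eq:Vsmall}
\|\nabla^2V^t-\omega\Id\|_{\Ld^\infty}\lesssim\|X^t-\Id\|_{\sigma_0/2}.
\end{equation}

\medskip
\noindent{\it Step~2: Behavior outside the support.}
Let $y\in\partial K^t$, with outer normal $n$. Near $y$, the density is asymptotic to $a(y)\operatorname{dist}(\cdot,\R^d\setminus K^t)^{b/2}$, with $a$ continuous and positive. By scaling and dominated convergence, as $r\downarrow0$,
\[r^{b/2}\,\partial_{nn}h^t(y+rn)\to a(y)\int_{z_1<0}\partial_{11}g(e_1-z)|z_1|^{b/2}dz=a(y)\,b\int_{z_1<0}\frac{|z_1|^{b/2}}{|e_1-z|^{s+2}}\,dz>0.\]
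The equality holds because the tangential part of $\Delta g$ integrates to zero. The convergence is uniform in $y$, and uniform for $X^t$ in $C^2$-compact sets of embeddings. Since $1-b/2=(d-s)/2$, this proves the last assertion of the theorem. It also gives $\zeta^t\ge(D^t)^2$ on a uniform neighborhood $\{D^t\le r_0\}$. On any bounded time interval, we thus obtain $\zeta^t\ge(D^t)^2$ everywhere after adding a fixed multiple of $\varrho^t$ to $V^t$.

This modification is not needed when $X^t$ is close to $\Id$. For $X=\Id$, the corresponding function $\zeta_*$ is radial, vanishes to first order on $B$, and satisfies $\Delta\zeta_*\ge d\,\omega$ outside $B$. Hence $\zeta_*\ge\frac\omega2(|x|-1)_+^2$. As $X^t\to\Id$, we have $\zeta^t-\zeta_*\to0$ uniformly on $\R^d$. So $\zeta^t\ge c(D^t)^2$ holds on $\{D^t\ge r_0\}$ as well.

\medskip
\noindent{\it Step~3: Return to the original variables.}
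Set $R(t):=(1+(s+2)\omega t)^{1/(s+2)}$. The change of variables
\[(t,x)\mapsto\big(\omega^{-1}\log R(t),\,x/R(t)\big)\]
turns~\eqref{eq:ode}--\eqref{eq:pde} into~\eqref{eq:omega}, and multiplies the modulated energy by $R(t)^s$. It preserves regularity on the support. Steps~1 and~2 thus show that the assumptions of Theorem~\ref{th:main} hold in both~(i) and~(ii).

In case~(ii), Lemma~\ref{lem:ell}, Proposition~\ref{prop:global}, estimate~\eqref{eq:Vsmall} and Step~2 show that the rescaled solution satisfies~\eqref{eq:H} on $[0,\infty)$, with a fixed $\kappa>0$ and $\lambda(t)=C_\mu(1+t)^{-2}$. Its density is uniformly bounded. If the particles start in $K^0$, then $\int Z^0d\mu_N^0=0$. Proposition~\ref{prop:gronwall} therefore bounds the rescaled $\Ec_N^+(t)$ by $C_\mu\Ec_N^+(0)$ for all $t\ge0$. Together with~\eqref{eq:coer}, this is~\eqref{eq:unif}.\qed

\end{document}
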